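\documentclass[reqno]{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\frR}{\mathfrak{r}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Span}{span}

\title{Partial Algebraic Shifting Without Genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Della Vecchia, Joswig and Lenzen (2024) that partial exterior shifting by a permutation above the standard $n$-cycle in the weak order produces a near cone and preserves the Betti numbers.
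The argument uses no genericity.
It applies, over any field, to every invertible matrix whose first column has no zero entry, and these are exactly the matrices which shift every complex to a near cone.
\end{abstract}
\maketitle

\section{Introduction}
Exterior algebraic shifting, due to Kalai~\cite{Kalai84,Kalai02}, replaces a simplicial complex $K$ on $n$ vertices by a combinatorially simpler one, which is read off from the minors of a generic $n{\times}n$-matrix.
Bj\"orner--Kalai~\cite{BK} proved that the f-vector and the Betti numbers survive this process.
The same recipe yields a complex $\Delta_g(K)$ for any invertible matrix $g$, and \cite[Problem~10]{Kalai02} asks what remains true in that generality.
Della Vecchia--Joswig--Lenzen~\cite{DJL} call this \emph{partial shifting}.
They attach to each permutation $w$ a matrix $\frR(w)$, which represents a generic point of the Schubert cell of $w$.
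Their main theorem states that $\Delta_{\frR(w)}(K)$ is a near cone with the same Betti numbers as $K$ whenever $w$ lies above the cycle $(1\ 2\ \ldots\ n)$ in the right weak order.

The proof in \cite[\S6]{DJL} has two parts.
The near cone property is obtained by substituting into linear relations with rational function coefficients.
This adapts the Permutation Lemma of \cite{BK}, following \cite[Remark~3.2]{BK}, and it needs the first column of the matrix to be generic.
The Betti numbers are then compared with those of the generic shift, by means of a factorization of the matrices $\frR(w)$ and the Jacobian criterion.
The authors point out that a coboundary argument of Bj\"orner--Kalai can replace the second part.
That shorter route still depends on the first part, and thus on genericity.

Our contribution is to replace the first part by a three-line computation in the exterior face ring (Lemma~\ref{lem:key}): a cocycle times a linear form is a coboundary.
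The near cone property follows directly, and the only hypothesis is that the first column of $g$ has no zero entry (Theorem~\ref{thm:main}).
Algebraic independence, the Bruhat decomposition and the generic shift play no role.
The theorem of \cite{DJL} is a special case (Corollary~\ref{cor:cycle}), and so is the invariance of the Betti numbers under generic shifting.

The other ingredients are known, and we reprove them to keep the argument complete.
Lemma~\ref{lem:basic}, the homotopy type of a near cone and the count of the Betti numbers go back to \cite[\S\S3--4]{BK}; see also Duval's account~\cite[\S\S2--3]{Duval}.
Multiplication by nongeneric linear forms in the exterior face ring has been used by Stanley~\cite{Stanley} and studied by Aramova--Avramov--Herzog~\cite{AAH}.
Lemma~\ref{lem:key} is a homotopy formula of a familiar kind, in the spirit of the derivative complex of Green--Lazarsfeld~\cite{GL}.
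What we have not found in the literature is its use for the near cone property, or Theorem~\ref{thm:main} in this generality.

Section~\ref{sec:shifting} sets up the exterior face ring, and Section~\ref{sec:cones} contains the proof of the main theorem.
Section~\ref{sec:graph} is independent of that proof.
It gives a short argument for the other theorem of \cite{DJL}, which concerns rank sequences and implies that the partial shift graph is acyclic.
We close with a question in Section~\ref{sec:outlook}.

\section{Algebraic shifting}
\label{sec:shifting}
Let $\EE$ be any field, and let $g\in\GL(n,\EE)$.
Subsets of $[n]=\{1,\dots,n\}$ of equal size are ordered lexicographically: $\tau<\sigma$ if the least element of their symmetric difference lies in $\tau$.
For $S\subseteq\binom{[n]}{k}$, let $g^{\wedge S}$ be the matrix of the minors $\det(g_{ij})_{i\in\rho,\,j\in\sigma}$, with rows indexed by $\rho\in S$ and columns indexed by $\sigma\in\binom{[n]}{k}$.

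\begin{definition}
The \emph{partial shift} $\Delta_g(S)$ consists of those $\sigma$ whose column in $g^{\wedge S}$ is not a linear combination of the columns $\tau<\sigma$.
\end{definition}

Thus, for each initial segment $J$ of $\binom{[n]}{k}$, the columns indexed by $J\cap\Delta_g(S)$ form a basis of the span of the columns indexed by $J$.

\subsection*{The exterior face ring}
Throughout, $K\subseteq2^{[n]}$ is a simplicial complex with at least one vertex.
It contains the empty set, and it need not use every element of $[n]$.
For a family $X$ of sets, $X_k$ denotes its members of cardinality $k$.
We put
\[
L \ \coloneqq\ \Delta_g(K) \ \coloneqq\ \bigcup_{k\geq0}\Delta_g(K_k) \enspace.
\]
The \emph{exterior face ring} of $K$ is the graded algebra $A=\bigwedge\EE^n/(e_\sigma:\sigma\notin K)$, where $e_\sigma$ is the product of the standard basis vectors $e_i$, $i\in\sigma$, in increasing order.
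Its component $A_k$ has the basis $\{e_\sigma:\sigma\in K_k\}$.
The columns of $g$ give elements $f_j=\sum_i g_{ij}e_i$ of $A_1$, and we define $f_\sigma$ analogously to $e_\sigma$.
The coordinates of $f_\sigma\in A_k$ are the entries of column $\sigma$ of $g^{\wedge K_k}$.
Hence
\[
\sigma\in L \quad\iff\quad f_\sigma\notin A_{<\sigma}\coloneqq\Span\{f_\tau:\tau<\sigma\} \enspace.
\]

\begin{lemma}\label{lem:basic}
For every $g\in\GL(n,\EE)$ the following hold.
\begin{enumerate}
\item If $j\notin\rho$, then $f_jA_{<\rho}\subseteq A_{<\rho\cup\{j\}}$. In particular, $L$ is a simplicial complex.
\item We have $|L_k|=\dim A_k=|K_k|$, and exactly $\dim f_1A_{k-1}$ members of $L_k$ contain~$1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\tau<\rho$.
If $j\in\tau$, then $f_jf_\tau=0$.
Otherwise $f_jf_\tau=\pm f_{\tau\cup\{j\}}$ and $\tau\cup\{j\}<\rho\cup\{j\}$.
This gives the inclusion, which shows that $\rho\notin L$ implies $\rho\cup\{j\}\notin L$.

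For (2), the $f_\sigma$ with $|\sigma|=k$ span $A_k$ because $g$ is invertible.
Consequently, those with $1\in\sigma$ span $f_1A_{k-1}$.
Both index sets are initial segments of $\binom{[n]}{k}$.
\end{proof}

\section{Near cones and Betti numbers}
\label{sec:cones}
\begin{definition}
A simplicial complex is a \emph{near cone} if, for each face $\sigma$ with $1\notin\sigma$ and each $j\in\sigma$, the set $(\sigma\setminus\{j\})\cup\{1\}$ is a face, too.
\end{definition}

\subsection*{Matrices with no zero in the first column}
The next lemma takes the place of genericity.

\begin{lemma}\label{lem:key}
Suppose that $g_{i1}\neq0$ for all $i$.
If $z\in A_k$ and $f_1z=0$, then $A_1z\subseteq f_1A_k$.
\end{lemma}
\begin{proof}
Fix $i$ and write $z=z'+z''$, where $z'$ collects the monomials $e_\sigma$ with $i\in\sigma$, and $z''$ collects the others.
The monomials of $f_1z$ which involve $i$ add up to $f_1z'+g_{i1}e_iz''$, so this sum vanishes.
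Therefore $e_iz=e_iz''=-g_{i1}^{-1}f_1z'\in f_1A_k$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $g\in\GL(n,\EE)$ have no zero entry in its first column.
Then, for every simplicial complex $K\subseteq 2^{[n]}$,
\begin{enumerate}
\item $L=\Delta_g(K)$ is a near cone, and
\item $L$ and $K$ have the same Betti numbers over $\EE$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), let $1\notin\sigma$ and $j\in\sigma$, and put $\rho=\sigma\setminus\{j\}$ and $k=|\rho|$.
Assuming $\rho\cup\{1\}\notin L$, we show that $\sigma\notin L$.
Each set preceding $\rho\cup\{1\}$ has the form $\tau\cup\{1\}$ with $1\notin\tau$ and $\tau<\rho$.
So our assumption says that $f_1f_\rho=f_1y$ for some $y\in A_{<\rho}$.
Lemma~\ref{lem:key}, applied to $z=f_\rho-y$, gives
\[
\pm f_\sigma \ =\ f_jy+f_jz \ \in\ f_jA_{<\rho}+f_1A_k \enspace.
\]
The first summand lies in $A_{<\sigma}$ by Lemma~\ref{lem:basic}(1).
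So does the second, since every $(k{+}1)$-set containing $1$ precedes $\sigma$.
Hence $\sigma\notin L$.

For (2), let $N=\{\sigma\in L:\sigma\cup\{1\}\notin L\}$.
By (1), the subcomplex $L\setminus N$ contains the vertex $1$ and the boundary of each $\sigma\in N$.
It is a cone with apex $1$, and collapsing a contractible subcomplex to a point preserves the homotopy type \cite[Proposition~0.17]{Hatcher}.
The quotient is a wedge of spheres, one for each $\sigma\in N$.
So the reduced Betti numbers of $L$ are $\tilde\beta_{k-1}(L)=|N_k|$.

Multiplication by $e_1+\dots+e_n$ makes $A$ the augmented cochain complex of $K$.
The automorphism $e_i\mapsto g_{i1}e_i$ of $A$ sends this element to $f_1$, whence
\[
\tilde\beta_{k-1}(K) \ =\ \dim A_k-\dim f_1A_{k-1}-\dim f_1A_k \enspace.
\]
By Lemma~\ref{lem:basic}(2), the three terms count all faces $\sigma\in L_k$, those with $1\in\sigma$, and those with $1\notin\sigma$ and $\sigma\cup\{1\}\in L$, respectively.
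The difference is $|N_k|$.
\end{proof}

\subsection*{Shifting by permutations}
We recall the notation of \cite{DJL}.
Permutations $w\in\Sym_n$ act on $[n]$ from the right.
The set of \emph{inversions} is $\inv w=\{(a,b):a<b,\ a\cdot w>b\cdot w\}$, and the \emph{length} is $\ell(w)=|\inv w|$.
Let $\FF$ be a field, and let $x_{ab}\in\EE\supseteq\FF$ be algebraically independent over $\FF$.
For $b\in[n]$, column number $b\cdot w$ of the matrix $\frR(w)$ is
\begin{equation}\label{eq:column}
e_b+\sum_{a\,:\,(a,b)\in\inv w}x_{ab}\,e_a \enspace.
\end{equation}
Up to the order of its columns, $\frR(w)$ is unipotent upper triangular, so it is invertible.

\begin{corollary}[{\cite[\S6]{DJL}}]\label{cor:cycle}
Let $c_n=(1\ 2\ \ldots\ n)$, and let $w=c_nv$ with $\ell(w)=\ell(c_n)+\ell(v)$.
Then $\Delta_{\frR(w)}(K)$ is a near cone with the same Betti numbers over $\FF$ as $K$, for every simplicial complex $K\subseteq2^{[n]}$.
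\end{corollary}
\begin{proof}
A pair is reversed by $w$ precisely if it is reversed in exactly one of the two steps $c_n$ and $v$.
As the lengths add up, no pair is reversed twice.
So $\inv w$ contains $\inv c_n=\{(a,n):a<n\}$, which forces $n\cdot w=1$.
By \eqref{eq:column}, the first column of $\frR(w)$ has the entries $x_{1n},\dots,x_{n-1,n},1$, and Theorem~\ref{thm:main} applies.
Betti numbers over $\FF$ and over $\EE$ coincide.
\end{proof}

Theorem~\ref{thm:main} also covers the Vandermonde matrix considered in \cite[\S3]{DJL}, as well as suitable matrices over the prime field.

\begin{example}
Let $n=4$, and take $f_1=e_1+e_2+e_3+e_4$ and $f_j=e_j$ for $j>1$, over any field.
For the $4$-cycle $K$ with edges $12$, $13$, $24$, $34$ we find
\[
f_{12}=e_{12}-e_{24},\quad f_{13}=e_{13}-e_{34},\quad f_{14}=e_{24}+e_{34},\quad f_{23}=0,\quad f_{24}=e_{24} \enspace.
\]
So $L$ has the edges $12$, $13$, $14$, $24$.
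This is a near cone with $N=\{24\}$, homotopy equivalent to a circle.
It is not shifted, since it contains $24$ but not $23$.
\end{example}

\begin{remark}\label{rem:sharp}
The hypothesis of Theorem~\ref{thm:main} is necessary for (1) to hold for all $K$.
Indeed, if $g_{i1}=0$ and $K=\{\emptyset,\{i\}\}$, then $f_1=0$, and $L$ is a single vertex other than $1$.
It cannot be dropped from (2) either.
The matrix $\frR(w)$ for $w=(3\ 4)$ shifts the path with edges $12$, $13$, $24$ to the cycle with edges $12$, $13$, $23$ and an isolated vertex.
\end{remark}

\section{Rank sequences and the partial shift graph}
\label{sec:graph}
Fix $S\subseteq\binom{[n]}{k}$, and let $r_\sigma(g)$ be the rank of the columns $\tau\leq\sigma$ of $g^{\wedge S}$.
Write $s_i=(i\ \ i{+}1)$.
It is shown in \cite[\S5]{DJL} that the sequence $(r_\sigma)_\sigma$ grows lexicographically along the weak order.
We prove that it grows in each entry, by writing down the standard degeneration of one Schubert cell to a smaller one.

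Two facts are needed.
First, multiplying $g$ on the right by an invertible upper triangular matrix does not change $r_\sigma(g)$.
Indeed, it replaces each column of $g^{\wedge S}$ by a nonzero multiple of itself plus a combination of earlier columns.
Second, substituting for the indeterminates in a polynomial matrix cannot increase its rank, since vanishing minors remain zero; compare \cite[\S3.1]{DJL2}.

\begin{theorem}\label{thm:ranks}
If $\ell(ws_i)>\ell(w)$, then $r_\sigma(\frR(w))\leq r_\sigma(\frR(ws_i))$ for all $\sigma\in\binom{[n]}{k}$.
\end{theorem}
\begin{proof}
Let $p\cdot w=i$ and $q\cdot w=i+1$.
Then $p<q$ and $\inv ws_i=\inv w\cup\{(p,q)\}$.
Let $(y,z)$ be the columns $i$ and $i+1$ of $\frR(w)$.
By \eqref{eq:column}, the matrix $\frR(ws_i)$ arises by replacing this pair with $(z+x_{pq}e_p,\,y)$.
Moreover, $(a,p)\in\inv w$ implies $(a,q)\in\inv w$, because $a<p<q$ and $a\cdot w>i$ force $a\cdot w>i+1$.

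With a new indeterminate $t$, substitute $x_{pq}\mapsto1/t$, and $x_{aq}\mapsto x_{aq}+x_{ap}/t$ for each $(a,p)\in\inv w$.
This affects column $i$ only, and the pair becomes $(z+y/t,\,y)$.
Right multiplication by $\begin{psmallmatrix}t&1\\0&-1/t\end{psmallmatrix}$ turns it into $(y+tz,\,z)$.
Now all entries are polynomials, and setting $t=0$ returns $\frR(w)$.
None of the three steps increases $r_\sigma$.
\end{proof}

The \emph{partial shift graph} has an edge $S\to\Delta_{\frR(w)}(S)$ whenever these two hypergraphs differ.

\begin{corollary}[{\cite[\S5]{DJL}}]
If $\ell(ws_i)>\ell(w)$, then $\Delta_{\frR(ws_i)}(S)$ is lexicographically at most $\Delta_{\frR(w)}(S)$.
The partial shift graph is acyclic.
\end{corollary}
\begin{proof}
The number $r_\sigma(g)$ counts the members $\tau\leq\sigma$ of $\Delta_g(S)$.
By Theorem~\ref{thm:ranks}, the least set on which the two shifts disagree therefore belongs to $\Delta_{\frR(ws_i)}(S)$.
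The identity permutation fixes $S$.
Following a reduced word for $w$, we see that every edge leads to a lexicographically smaller hypergraph.
\end{proof}

\section{Outlook}
\label{sec:outlook}
Theorem~\ref{thm:main} and Remark~\ref{rem:sharp} determine the matrices which always produce near cones.
The Betti numbers are preserved by some further matrices, for instance by all permutation matrices.
\begin{question}
For which $g\in\GL(n,\EE)$ do $\Delta_g(K)$ and $K$ have the same Betti numbers for every $K\subseteq2^{[n]}$?
\end{question}

\end{document}
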